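# A short proof of the Ozsváth–Szabó theorem on the pong algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ozsváth and Szabó identified the homology of the pong algebra with a polynomial extension of a bordered knot algebra, and characterized its $A_\infty$ structure. Their proof uses a Koszul duality established by counting holomorphic curves. We give a short algebraic proof. The homology is computed by discarding redundant inequalities on an affine Weyl group. One periodic exact sequence then gives both the non-triviality and the uniqueness of the $A_\infty$ structure.

## 1. Introduction

Let $\mathbb F=\mathbb Z/2$, fix integers $0<k<m-1$, and put
$$n=m-k-1,\qquad N=2n+2=2m-2k,\qquad \mathbf 1=(1,\dots,1)\in\mathbb Z^m .$$
Let $C=\mathcal C(m,k)$ be the bordered knot algebra and $P=\mathcal P(m,n)$ the pong algebra; both are recalled in §2. They are graded by a *weight* in $(\frac12\mathbb Z)^m$. Let $A=C[t]$, where $C$ has homological degree $0$, and $t$ has degree $2n$ and weight $\mathbf 1$.

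All $A_\infty$ structures and morphisms are strictly unital and linear over the ring of idempotents. Call an $A_\infty$ structure on $A$ *admissible* if $\mu_2$ is the given product and every $\mu_d$ preserves weight, has degree $d-2$, and is $\mathbb F[t]$-multilinear.

For degree reasons, $\mu_d=0$ unless $d=2ns+2$ with $s\ge0$. In that case $\mu_d$ is determined by its restriction to $C$, which is $t^s$ times a Hochschild cochain of weight $-s\mathbf 1$. The first higher operation is $\mu_N$. It is a cocycle, and so has a class $[\mu_N]\in HH^N(C)_{-\mathbf 1}$.

**Theorem.**

(a) *$H_*(P)\cong A$ as algebras graded by degree and weight.*

(b) *The induced $A_\infty$ structure on $H_*(P)$ can be chosen admissible, and it has $[\mu_N]\neq0$. In particular $\mu_{2m-2k}\ne0$.*

(c) *Every admissible structure with $[\mu_N]\ne0$ is isomorphic to the induced one. Every admissible structure with $[\mu_N]=0$ is isomorphic to the one with no higher operations.*

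This is the main theorem of Ozsváth and Szabó [9, Theorem 1.1]. Their condition "there is a non-zero operation $\mu_{2m-2k}$" must be read up to isomorphism, that is, as $[\mu_N]\ne0$. Remark 7 shows that uniqueness is false if one asks only for a non-zero cochain.

**Previous work.** The only earlier proof I know is that of [9]. It first computes the homology of the quotients $\mathcal P/(v_1,\dots,v_m)$ by explicit homotopies. It then constructs a type $DD$ bimodule and, using holomorphic curves, an inverse type $AA$ bimodule. These give a Koszul duality, and hence a small model of the Hochschild complex, which is analysed separately for $k=1$ and $k>1$. The sequel [10] interprets $P$ in a wrapped Fukaya category. The sequel [11] gives an explicit model for $k=1$ and quotes uniqueness from [9].

**What is new.** The proof below uses none of those constructions and no result of [9]. It has two main ingredients.

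- Each weight summand of $P$ is cut out of an affine Weyl group by $m$ inequalities. Passing to a minimal subsystem shows that the summand is either acyclic or a standard complex (Lemma 3).
- The $C$-module $C/U_1C$ has a periodic resolution by monomials. A change of rings then bounds the Hochschild cohomology for all $k$ at once (Proposition 6).

The Koszul duality [9, Theorem 1.2] is neither used nor reproved.

**Credits and inputs.** The cycle $\Omega$ and a special case of the sequence in §4 come from [9]. So does the use of Hochschild cohomology, which there follows [6]. Viewing strands algebras as differential nilCoxeter algebras is an idea from [3, 7]. We use the monomial basis of $C$ from [8], textbook facts on Coxeter groups [1] and change of rings [2], and Kadeishvili's minimal models and obstruction theory [4, 5]. Each is stated where it is needed.

## 2. The two algebras in common coordinates

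A *state* is a non-decreasing surjection $x\colon\{1,\dots,m\}\to\{0,\dots,n\}$, written $j\mapsto x_j$. It is determined by its set of jumps
$$S(x)=\{p: x_{p+1}>x_p\}\subset\{1,\dots,m-1\}.$$
The $n$-element set $S(x)$ indexes an idempotent of $P$. Its $k$-element complement $\bar S(x)$ indexes an idempotent $e_x$ of $C$.

A *triple* $(x,y,\omega)$ consists of two states and a weight satisfying $2\omega_j\in|x_j-y_j|+2\mathbb Z_{\ge0}$ for all $j$.

### 2.1. The bordered algebra

Let $C_0$ be the algebra with basis the triples and product
$$(x,y,\omega)(y,z,\omega')=(x,z,\omega+\omega'),$$
where non-composable products vanish. This is the algebra $\mathcal B_0(m,k)$ of [8], restricted to the idempotents contained in $\{1,\dots,m-1\}$. Multiplication by the central element $U_j$ adds $1$ to $\omega_j$.

The algebra $C$ is a quotient of $C_0$. By [8, Proposition 3.7], the kernel is spanned by the triples for which one of the following holds.

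- The sets $\bar S(x)$ and $\bar S(y)$ are *too far*: for some $i$, their $i$-th elements differ by at least $2$.
- We have $\omega_j\geq 1$ throughout some *generating interval* $\{p+1,\dots,q\}$. Here $p<q$ are consecutive elements of $\{0,\dots,m\}\setminus(\bar S(x)\cap\bar S(y))$, and $\bar S(x),\bar S(y)$ have equally many elements $\le p$.

In our coordinates, the generating intervals are the non-empty sets $D_a=\{j:x_j=y_j=a\}$. Being too far means that $x_{p+1}\ge y_p+2$ or $y_{p+1}\ge x_p+2$ for some $p$, which says that some $D_a$ is empty. Hence
$$(x,y,\omega)\ne0\text{ in }C\iff x\text{ maps }\{j:\omega_j=0\}\text{ onto }\{0,\dots,n\}.\tag{1}$$
We call these triples *monomials*. They form a basis of $C$.

### 2.2. The pong algebra

Let $G_p$ be the group generated by $i\mapsto1-i$ and $i\mapsto 2p-1-i$. It acts freely on $\mathbb Z$ with fundamental domain $\{1,\dots,p-1\}$.

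By definition, $P$ is the free $\mathbb F[v_1,\dots,v_m]$-module on the $G_m$-equivariant bijections $f\colon G_mS(y)\to G_mS(x)$, for all states $x,y$. One pictures a strand from each $i$ to $f(i)$. The structure is as follows.

- A *crossing* is a $G_m$-orbit of unordered pairs whose order $f$ reverses. The degree of $f$ is its number of crossings.
- The $j$-th weight of $f$ is half the number of strands passing over $j-\frac12$. The variable $v_j$ has degree $0$, and its weight is the $j$-th basis vector.
- The product is composition if the crossing numbers add, and zero otherwise.
- The differential is the sum of those resolutions of a crossing which lower the degree by exactly one.

In the last two items, each term is multiplied by the monomial in the $v_j$ that preserves weight. The order of composition is immaterial, since $f\mapsto f^{-1}$ is an anti-automorphism.

Let $W$ be the group of $G_{n+1}$-equivariant permutations of $\mathbb Z$. We recall some standard facts [1, §8.4]. (The model there has additional fixed points at the mirrors.) The group $W$ is a Coxeter group of type $\widetilde C_n$, infinite dihedral if $n=1$. Its generators are $s_0,\dots,s_n$, where $s_a$ equivariantly exchanges $a$ and $a+1$. The crossings of $w$ correspond to the reflections $r$ with $\ell(wr)<\ell(w)$, and resolving the crossing gives $wr$. In particular, the length $\ell(w)$ is the number of crossings.

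Let $\Lambda$ be the nilCoxeter algebra of $W$. It has basis $T_w$, with $T_uT_w=T_{uw}$ if the lengths add and $T_uT_w=0$ otherwise. Write $T_a=T_{s_a}$.

In characteristic $2$, the rule $\partial T_a=1$ respects $T_a^2=0$ and the braid relations. It therefore defines a derivation of $\Lambda$, with $\partial^2=0$. By the strong exchange property, $\partial T_w$ is the sum of the $T_u$ over the elements $u$ covered by $w$ in Bruhat order.

For $0\le a,b\le n$, put $H_a=\mathbb Z_{\le a}$ and
$$\rho_w(a,b)=|H_a\mathbin\triangle wH_b| .$$
These numbers have four elementary properties.

- **(R1)** We have $\rho_w(a,b)\in|a-b|+2\mathbb Z_{\ge0}$. Changing $a$ or $b$ by one changes $\rho_w$ by exactly one. Moreover, $\rho_w(a,b)>\rho_w(a,b-1)$ if and only if $w(b)>a$.
- **(R2)** $\rho_{uw}(a,c)\le\rho_u(a,b)+\rho_w(b,c)$.
- **(R3)** $\rho_{s_cw}(a,b)=\rho_w(a,b)$ if $c\ne a$, and $\rho_{ws_c}(a,b)=\rho_w(a,b)$ if $c\ne b$.
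- **(R4)** If $u\le w$ in Bruhat order, then $\rho_u\le\rho_w$.

For (R1), note that $|H_a\setminus wH_b|-|wH_b\setminus H_a|=a-b$. This holds for $a=b=0$ by the symmetry $i\mapsto1-i$, and the rest follows by adding one element at a time. Property (R2) is the triangle inequality. Property (R3) holds because $s_cH_a=H_a$ for $c\ne a$. For (R4), uncrossing two strands cannot increase the number of $i$ satisfying exactly one of $i\le b$ and $w(i)\le a$.

Now identify each $G_mS(x)$ with $\mathbb Z$ by the increasing bijection taking $S(x)$ to $\{1,\dots,n\}$. A generator $f$ of $P$ becomes an element $w\in W$, and its $j$-th weight is $\frac12\rho_w(x_j,y_j)$. Writing $\langle X\rangle$ for the span of the $T_w$ with $w\in X$, we obtain
$$P=\bigoplus_{(x,y,\omega)}\langle X(x,y,\omega)\rangle,\qquad X(x,y,\omega)=\{w:\rho_w(x_j,y_j)\le2\omega_j\text{ for all }j\}.\tag{2}$$
The differential and product are those of $\Lambda$, and the indexing triples multiply as in $C_0$.

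## 3. The homology of $P$

If $X$ is a difference of two lower sets in Bruhat order, we regard $\langle X\rangle$ as a subquotient complex of $\Lambda$.

**Lemma 1.** *Suppose such an $X$ is defined by conditions on some of the numbers $\rho_w(a,b)$. If some $c\in\{0,\dots,n\}$ never occurs as a first argument, or never occurs as a second argument, then $\langle X\rangle$ is acyclic.*

*Proof.* By (R3), $s_cX=X$ or $Xs_c=X$. So left or right multiplication by $T_c$ commutes with the coordinate projection $\Lambda\to\langle X\rangle$. Since $\partial T_c=1$, this multiplication is a contracting homotopy. ∎

For $i\in\mathbb Z/2n$, let $\tau_i\in W$ add $2n$ to the integers congruent to $i$, subtract $2n$ from those congruent to $1-i$, and fix the rest. These translations are a basis of a lattice together with its inverses. They satisfy $w\tau_iw^{-1}=\tau_{w(i)}$.

For $s\geq0$, a right-moving strand of $\tau_i^s$ crosses $(2n-2)s$ stationary strands and $2s$ left-moving ones. So $\ell(\tau_i^s)=2ns$. Also $\rho_{\tau_i^s}(a,a)=2s$. Write $\tau=\tau_n$. Then (R1) gives
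$$\rho_{\tau^s}(a,b)=\rho_{\tau^{-s}}(b,a)=2s+b-a\qquad(0\le a\le b\le n).\tag{3}$$
Define
$$\Omega=\sum_{i\in\mathbb Z/2n}T_{\tau_i},\qquad K_s=\{w:\rho_w(a,a)\le2s\text{ for }0\le a\le n\}.$$
Then $\Omega^s\in\langle K_s\rangle$ by (R2), and the coefficient of $T_{\tau^s}$ in $\Omega^s$ is $1$.

**Lemma 2.** *$\Omega$ is a central cycle of $\Lambda$.*

*Proof.* We have $s_a\tau_i=\tau_{s_a(i)}s_a$, and all the $\tau_i$ have the same length. So $T_aT_{\tau_i}=T_{\tau_{s_a(i)}}T_a$. Summing over $i$ shows that $\Omega$ is central.

Suppose $\tau_i$ covers $u=\tau_ir$. The reflection $r$ resolves a crossing between a strand of class $i$ and a strand of another class, so $r(i)\not\equiv i$. Since $u=r\tau_{r(i)}$, the element $\tau_{r(i)}$ also covers $u$. Now $u$ and $r$ induce the same involution of $\mathbb Z/2n$. Hence $i\mapsto u(i)$ pairs off the occurrences of $T_u$ in $\partial\Omega$. ∎

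**Lemma 3.** *Let $X=X(x,y,\omega)$. If $(x,y,\omega-s\mathbf 1)$ is a monomial of $C$ for some integer $s\ge0$, then $X=K_s$. Otherwise $\langle X\rangle$ is acyclic.*

*Proof.* In the first case, (1) shows that the inequalities defining $K_s$ are among those defining $X$. They imply the others, because $\rho_w(a,b)\le\rho_w(a,a)+|a-b|$.

Conversely, suppose $\langle X\rangle$ is not acyclic. Choose a minimal set $J$ of indices whose inequalities in (2) already define $X$. By Lemma 1, both $x$ and $y$ map $J$ onto $\{0,\dots,n\}$. So for consecutive elements $j<j'$ of $J$, the differences $x_{j'}-x_j$ and $y_{j'}-y_j$ lie in $\{0,1\}$. Let $\varepsilon$ be their sum.

If $|2\omega_j-2\omega_{j'}|\ge\varepsilon$, then by (R1) one of the two inequalities implies the other, contradicting minimality. Thus $|2\omega_j-2\omega_{j'}|$ is less than $\varepsilon$. It also has the same parity as $\varepsilon$. This forces $\varepsilon=2$ and $\omega_j=\omega_{j'}$.

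The inequalities indexed by $J$ are therefore $\rho_w(a,a)\le2s$ for $0\le a\le n$, with a single integer $s\geq 0$. So $X=K_s$, which contains $\tau^{\pm s}$. By (3), $2\omega_j\ge2s+|x_j-y_j|$ for all $j$. Hence $(x,y,\omega-s\mathbf 1)$ is a triple. Its weight vanishes on $J$, so it is a monomial by (1). ∎

**Lemma 4.** *Taking the coefficient of $T_{\tau^s}$ is a quasi-isomorphism from $\langle K_s\rangle$ to $\mathbb F$, placed in degree $2ns$. In particular, $H_*\langle K_s\rangle$ is one-dimensional, spanned by $[\Omega^s]$.*

*Proof.* We use induction on $n$.

Let $n=1$ and $w(1)=1+e$. Then $\ell(w)=|e|$, and the larger of $\rho_w(0,0)$ and $\rho_w(1,1)$ is $2\lceil|e|/2\rceil$. So $K_s$ consists of the elements of length at most $2s$. There are two elements of each positive length, and each covers every element of length one less. Hence the homology is spanned by the sum of the elements of length $2s$, as required.

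Let $n\ge2$, and write $\rho=\rho_w$. On $K_s$, the numbers $\rho(0,1)$ and $\rho(1,0)$ are odd and at most $2s+1$. Partition $K_s$ as follows.

| | $\rho(0,1)$ | $\rho(1,0)$ | $\rho(0,2)$ |
|---|---|---|---|
| $X_1$ | $\le2s-1$ | any | any |
| $X_2$ | $2s+1$ | $\le2s-1$ | $2s$ |
| $X_3$ | $2s+1$ | $\le2s-1$ | $2s+2$ |
| $X_4$ | $2s+1$ | $2s+1$ | any |

By (R4), each $X_1\cup\dots\cup X_i$ is a lower set. The first three pieces are acyclic by Lemma 1, once (R1) is used to drop redundant conditions.

- For $X_1$, the condition $\rho(0,0)\le2s$ is redundant. Without it, $0$ is not a second argument.
- For $X_2$, the table gives $w(2)\le0$, so $\rho(1,2)=\rho(1,1)-1$. Thus $\rho(2,2)\le2s$ is redundant. Without it, $2$ is not a first argument.
- For $X_3$, the conditions $\rho(1,0)\le2s-1$ and $\rho(0,2)=2s+2$ force $\rho(1,1)=2s$ and $\rho(0,1)=2s+1$. Without the conditions on these last two numbers, $1$ is not a second argument.

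So the projection $\langle K_s\rangle\to\langle X_4\rangle$ is a quasi-isomorphism. By (R1),
$$X_4=\{w\in K_s: w(1)=1,\ \rho_w(0,0)=2s\}.$$

Delete the orbit of the stationary strand at $1$ and renumber, using primes for objects of rank $n-1$. This gives a bijection $w\mapsto w'$ from $X_4$ onto
$$Y=\{w'\in K'_s:\rho_{w'}(0,0)=2s\},$$
which takes $\tau^s$ to $(\tau')^s$. The strand at $1$ crosses exactly the $2s$ strands passing over $\frac12$, so $\ell(w)=\ell(w')+2s$. The reflections of $W$ fixing $1$ correspond to the reflections of $W'$. Hence $\langle X_4\rangle\cong\langle Y\rangle$ as complexes, with a degree shift of $2s$.

Finally, $K'_s\setminus Y$ is the lower set on which $\rho(0,0)\le2s-2$. There the condition $\rho(1,1)\le2s$ is redundant, so this subcomplex is acyclic by Lemma 1. The coefficient of $T_{(\tau')^s}$ vanishes on it. By induction, that coefficient induces a quasi-isomorphism $\langle Y\rangle\to\mathbb F$. ∎

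**Proof of Theorem (a).** Send each triple to the element $1\in\Lambda$ in the corresponding summand of (2). Send $t$ to the sum of the copies of $\Omega$ in the summands $(x,x,\mathbf 1)$. This sum, again written $\Omega$, is a central cycle of $P$ by Lemma 2. We obtain a graded algebra map $C_0[t]\to H_*(P)$.

By Lemmas 3 and 4, a summand has non-zero $H_0$ only if its triple is a monomial. So the map factors through $C[t]$. By the same lemmas, the classes $[c\,\Omega^s]$, for monomials $c$ and $s\ge0$, form a basis of $H_*(P)$. ∎

## 4. A periodic sequence and the operation $\mu_N$

Since $k>0$, we can divide $\{1,\dots,m\}$ into consecutive non-empty intervals $J_0,\dots,J_{n+1}$. For $0\le a\le n$, let $x^a$ be the state whose value on $J_i$ is $i$ for $i\le a$ and $i-1$ for $i>a$. Writing $1_J$ for the indicator vector of $J$, define monomials
$$\begin{aligned}
g_0&=(x^0,x^0,1_{J_0}), & g_a&=(x^{a-1},x^a,\tfrac121_{J_a}),\\
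g_{n+1}&=(x^n,x^n,1_{J_{n+1}}),\qquad & g_{N-a}&=(x^a,x^{a-1},\tfrac121_{J_a}),
\end{aligned}\qquad 1\le a\le n.$$
Read the indices modulo $N$, and let $\iota_i$ be the left idempotent of $g_i$. The sequence is cyclically composable, and one period has total weight $\mathbf 1$.

The *mirror symmetry* $j\mapsto m+1-j$, $a\mapsto n-a$, $s_a\mapsto s_{n-a}$ is an automorphism of $C$ and of $P$. It takes $g_i$ to the element $g_{i+n+1}$ of the reversed partition.

**Lemma 5.** *The following sequences, given by left and right multiplication respectively, are exact for all $i$:*
$$\iota_{i+2}C\xrightarrow{g_{i+1}}\iota_{i+1}C\xrightarrow{g_i}\iota_iC,\qquad C\iota_i\xrightarrow{g_i}C\iota_{i+1}\xrightarrow{g_{i+1}}C\iota_{i+2}.$$

*Proof.* The anti-automorphism $(x,y,\omega)\mapsto(y,x,\omega)$ takes $g_i$ to $g_{-i}$, so it suffices to treat the first sequence. By mirror symmetry we may assume $i=a\in\{0,\dots,n\}$. By (1), $g_ag_{a+1}=0$.

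The kernel of $g_a$ is spanned by monomials $c=(x^a,y,\omega)$. By (1), the zero set of $\omega$ misses $J_{a+1}$ and meets every other interval $J_b$. On this zero set, $y$ agrees with $x^a$.

If $a<n$, monotonicity gives $y_j\in\{a,a+1\}$ for $j\in J_{a+1}$. Since $\omega_j>0$, we have $\omega_j\ge1$ in the first case and $\omega_j\ge\frac12$ in the second. So $(x^{a+1},y,\omega-\frac121_{J_{a+1}})$ is a triple, and $c\in g_{a+1}C$.

If $a=n$, then $y_j=n$ and $\omega_j\ge1$ on $J_{n+1}$. Again $c\in g_{n+1}C$. ∎

**Proof of Theorem (b).** Kadeishvili's construction [4] builds the induced structure together with a quasi-isomorphism $f\colon A\to P$. Start with $f_1(ct^s)=c\,\Omega^s$ for monomials $c$. Once the lower operations and components are defined, the element
$$\Phi_d=\sum_{0<p<d}f_p(a_1,\dots,a_p)f_{d-p}(a_{p+1},\dots,a_d)+\sum_{1<q<d}\sum_i f_{d-q+1}(\dots,\mu_q(a_{i+1},\dots,a_{i+q}),\dots)$$
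is a cycle. One puts $\mu_d=[\Phi_d]$ and chooses *any* homogeneous $f_d$ with $\partial f_d=\Phi_d+f_1\mu_d$.

Make this choice on composable tuples of monomials of $C$, taking $f_d=0$ when an entry is an idempotent. Then extend $\mathbb F[t]$-multilinearly. The extension satisfies the same equation because $\Omega$ is a central cycle. The resulting structure is admissible.

We show that, with suitable choices,
$$\mu_N(g_0,\dots,g_{N-1})=t\,\iota_0.\tag{4}$$
Write $f[i,j]=f_{j-i+1}(g_i,\dots,g_j)$, viewed as an element of $\Lambda$ of degree $j-i$. Thus $f[i,i]=1$. All operations of arity less than $N$ vanish on consecutive $g$'s. So for $j-i+1<N$, the requirement on $f[i,j]$ is
$$\partial f[i,j]=\sum_{i\le l<j}f[i,l]\,f[l+1,j].\tag{5}$$

For $0\le i<j\le n$, choose
$$f[i,j]=T_{j-1}\cdots T_{i+1}T_i .$$
This satisfies (5) by the Leibniz rule, since $T_a$ and $T_b$ commute when $|a-b|\ge2$.

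We check that $w=s_{j-1}\cdots s_i$ lies in the required summand of (2). By (R3), $\rho_w(a,a)=0$ for $a<i$ and for $a\ge j$. Also by (R3), $\rho_w(a-1,a)=1$ for $\max(i,1)\le a\le j$: remove $s_{j-1}\cdots s_a$ on the left and $s_{a-1}\cdots s_i$ on the right. When $i=0$, this gives $\rho_w(0,0)\le2$ as well. These are exactly the inequalities of that summand.

Make the mirror-image choices for $n+1\le i<j\le2n+1$. In particular,
$$f[0,n]=T_{n-1}\cdots T_0,\qquad f[n+1,2n+1]=T_1\cdots T_n .$$
All other choices are arbitrary.

The left side of (4) is the class of the cycle
$$\sum_{l=0}^{2n}f[0,l]\,f[l+1,2n+1]\in\langle K_1\rangle .$$
By Lemma 4, it suffices to show that the coefficient of $T_\tau$ in this cycle is $1$. We have
$$\tau=s_{n-1}\cdots s_1s_0s_1\cdots s_n .$$
This word is reduced and admits no commutation or braid move, so it is the only reduced word of $\tau$. The $l$-th term can therefore contribute only through the prefix of length $l$ and the complementary suffix.

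- If $l<n$, the suffix contains $s_0$ exactly once, so it has $\rho(0,0)=2$. But $f[l+1,2n+1]$ has $\omega_1=0$. The contribution is $0$.
- If $l=n$, the contribution is $1$.
- If $n<l<2n$, the suffix contains $s_n$ exactly once, so it has $\rho(n,n)=2$. But $f[l+1,2n+1]$ has $\omega_m=0$. The contribution is $0$.
- If $l=2n$, the prefix is $\tau$, and $\rho_\tau(0,1)=3$ by (3). But the indices in $J_1$ impose $\rho(0,1)\le1$ on $f[0,2n]$. The contribution is $0$.

This proves (4).

Finally, let $\psi$ be a Hochschild $(N-1)$-cochain of $C$ of weight $-\mathbf 1$. Then $\delta\psi(g_0,\dots,g_{N-1})=0$. Indeed, consecutive products vanish, and in the two outer terms the value of $\psi$ would have a negative weight coordinate. So (4) implies $[\mu_N]\ne0$. ∎

## 5. Hochschild cohomology

**Proposition 6.** *Let $s\ge1$. Then $HH^d(C)_{-s\mathbf 1}$ vanishes for $d<Ns$, and has dimension at most one for $d=Ns$.*

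*Proof.* Put $U=U_1$, $B=C/UC$ and $M_j=U^jC/U^{j+1}C$. Call $\omega_1$ the *first weight*. Then $B=M_0$ has first weight $0$, and $M_j$ is a $B$-bimodule of first weight $j$.

*Step 1: change of rings.* There is a weight-preserving first-quadrant spectral sequence [2, Chapter XVI]
$$HH^p\big(B,\operatorname{Ext}^q_C(B,M_j)\big)\Longrightarrow HH^{p+q}(C,M_j),\tag{6}$$
where Ext is taken in graded right modules.

To recall its construction, let $R_C$ and $R_B$ be the bar resolutions, and let $Q=B\otimes_CR_C$. Both $Q$ and $R_B\otimes_BQ$ are projective resolutions of the $(B,C)$-bimodule $B$. Mapping the first into $M_j$ gives the Hochschild complex of $C$. Mapping the second into $M_j$ gives the double complex $\operatorname{Hom}_{B\text{-}B}(R_B,\operatorname{Hom}_C(Q,M_j))$, which yields (6).

Let $E_j^q$ be the part of $\operatorname{Ext}^q_C(B,M_j)$ of first weight $-s$. Since $B$ has first weight $0$, only $E^q_j$ contributes to (6) in weight $-s\mathbf 1$.

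*Step 2: computing $E_j^q$.* Decompose $B=\bigoplus_xe_xB$. If $x_2\ne0$, then $Ue_x=0$ by (1). In that case $e_xB=e_xC$ is projective and contributes nothing.

If $x_2=0$, then $x=x^0$ for a unique partition as in §4 with $J_0=\{1\}$. For this partition $g_0=Ue_x$, so Lemma 5 gives a projective resolution
$$\cdots\longrightarrow\iota_2C\xrightarrow{g_1}\iota_1C\xrightarrow{g_0}\iota_0C\longrightarrow e_xB .$$
Thus $\operatorname{Ext}_C^*(e_xB,M_j)$ is the cohomology of
$$M_j\iota_0\xrightarrow{g_0}M_j\iota_1\xrightarrow{g_1}M_j\iota_2\longrightarrow\cdots .$$
The $q$-th term is shifted down by the total weight of $g_0,\dots,g_{q-1}$, so its first weight is $j-\lceil q/N\rceil$. It follows that
$$E_j^q=0\qquad\text{for }j\ge1,\ q\le Ns.\tag{7}$$

For $j=0$, the part of first weight $-s$ is the complex
$$B\iota_1\xrightarrow{g_1}B\iota_2\longrightarrow\cdots\xrightarrow{g_{N-1}}B\iota_N,$$
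ending in degree $Ns$. Take the part of first weight $0$ in the second sequence of Lemma 5. It shows that this complex is exact except at its last term, where the image is $\{b\in Be_x:bU=0\text{ in }C\}$. Here we identify $B$ with the part of $C$ of first weight $0$. Hence
$$E_0^q=0\quad(q\ne Ns),\qquad E_0^{Ns}=\bigoplus_{x_2=0}B\epsilon_x.\tag{8}$$
The generator $\epsilon_x=e_x\epsilon_xe_x$ has weight $-s\mathbf 1$. For $b\in Be_x$, we have $b\epsilon_x=0$ exactly when $bU=0$.

*Step 3: vanishing.* Work in weight $-s\mathbf 1$, and let $d\le Ns$. By (6) and (7), $HH^d(C,M_j)=0$ for all $j\ge1$. So a cocycle with values in $U^jC$ can be moved into $U^{j+1}C$ by the coboundary of a cochain with values in $U^jC$. On an input of fixed weight, only finitely many of these successive corrections are non-zero. Therefore $HH^d(C,UC)=0$, and
$$HH^d(C,C)\hookrightarrow HH^d(C,B).$$
By (6) and (8), the target is zero for $d<Ns$, and equals $HH^0(B,E_0^{Ns})$ for $d=Ns$.

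*Step 4: the case $d=Ns$.* An element of $HH^0(B,E_0^{Ns})$ of weight $-s\mathbf 1$ is a sum $z=\sum_x\alpha_x\epsilon_x$, with $\alpha_x\in\mathbb F$, that commutes with $B$.

Suppose that two states $x,y$ with $x_2=y_2=0$ differ only at $j$, and put $b=(x,y,\frac121_{\{j\}})$. Both states are surjective on $\{2,\dots,m\}$. The value $x_j$ is thus taken by $y$, and hence by $x$, at another index of that set. So $bU\neq0$ by (1), and $b\epsilon_y\ne0$.

The equation $bz=zb$ reads $\alpha_y\,b\epsilon_y=\alpha_x\,\epsilon_xb$. Therefore $\alpha_x=0$ implies $\alpha_y=0$.

The states with $x_2=0$ correspond to the $n$-element subsets of $\{2,\dots,m-1\}$. Any two are connected by moving one element one step at a time. So $z$ is determined by a single coefficient. ∎

## 6. Uniqueness

**Proof of Theorem (c).** We use two standard facts [5], both read off from the $A_\infty$ equations with $\mu_1=0$. Let $d\ge3$.

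- If two structures $\mu,\mu'$ agree in arities less than $d$, then $\mu_d+\mu'_d$ is a Hochschild cocycle.
- Transporting $\mu$ along the morphism whose only components are the identity and a cochain $\phi$ of arity $d-1$ leaves the lower operations unchanged and adds $\delta\phi$ to $\mu_d$.

If $\phi$ preserves weight, has degree $d-2$ and is $\mathbb F[t]$-multilinear, this transport preserves admissibility.

Let $\mu,\mu'$ be admissible with $[\mu_N]=[\mu'_N]$. The first arity in which they differ has the form $d=2ns+2$ with $s\ge1$. Their difference defines a class in $HH^d(C)_{-s\mathbf 1}$. This class is zero by hypothesis if $s=1$. It is zero by Proposition 6 if $s\ge2$, because then
$$2ns+2<(2n+2)s=Ns.$$
So a transport makes the structures agree in arity $d$ as well. Repeat. The infinite composite stabilizes in each arity, and gives a graded, $\mathbb F[t]$-multilinear isomorphism from $\mu$ to $\mu'$.

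By Proposition 6 and part (b), $HH^N(C)_{-\mathbf 1}$ has exactly two elements. The zero class is realized by the structure with no higher operations, and the non-zero class by $H_*(P)$. ∎

**Remark 7 (why the class is needed).** With the notation of §4, define a cochain of arity $N-1$ by
$$\phi(g_0,\ g_1g_{N-1}g_1,\ g_2,\dots,g_{N-2})=t\,g_1 .$$
Let it vanish on all other tuples of monomials, and extend it $\mathbb F[t]$-multilinearly. The second entry is non-zero by (1). The cochain preserves weight and has degree $N-2$.

Transport the structure with no higher operations along $(\mathrm{id},\phi)$. The result is admissible and has $\mu_N=\delta\phi$. In particular,
$$\mu_N(g_0,\ g_1,\ g_{N-1}g_1,\ g_2,\dots,g_{N-2})=t\,g_1\ne0 .$$
It is nevertheless isomorphic to the structure with no higher operations, so by (b) it is not isomorphic to $H_*(P)$.

Thus, for every $0<k<m-1$, the non-vanishing hypothesis must refer to $[\mu_N]$. The arXiv version of [9] identifies the two readings by asserting, at the end of its uniqueness proof, that the space of such cochains $\phi$ is zero. I have not compared this with the journal version.
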